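\documentclass[prb,aps,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Saturation of the number entropy in the strongly disordered Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take up the dispute between Ghosh and \v{Z}nidari\v{c} (Phys.\ Rev.\ B \textbf{105}, 144203 (2022)) and Kiefer-Emmanouilidis \emph{et al.} (arXiv:2203.06689) about the number entropy $S_N$ of a Heisenberg chain of length $L$ in random fields of strength $W$. The former predict that $S_N$ approaches a constant like $1/t$ after a quench. The latter infer from numerical data a growth $\ln\ln t$ and a saturation value $\widetilde S_N\sim\ln L$. We analyze the limit $W\to\infty$ for $L\le W^p$, with $p$ arbitrary, without assuming localization or anything about level statistics. We prove that (i) for the N\'eel state $\widetilde S_N\simeq\Phi(L/W)/W$, with an explicit function $\Phi$ that rises from $1.97\ldots$ to $2.30\ldots$. For $L\gg W\ln W$ the saturation value is independent of $L$ to all orders in $1/W$. (ii) The $1/t$ law fails. At leading order in $1/W$, the exponent of a power-law approach to saturation is at most of order $1/(W\ln W)$. (iii) A general product state enters only through its number of kinks and its central bond. This yields a non-monotonic $L$ dependence for random product states. For the domain wall, the configurational entropy is negligible at all times.
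\end{abstract}

\maketitle

\section{Introduction}

In their Comment \cite{Comment} on a paper by Ghosh and \v{Z}nidari\v{c} \cite{GZ}, Kiefer-Emmanouilidis, Unanyan, Fleischhauer and Sirker discuss quenches in the chain
\begin{equation}
H=\sum_{j=1}^{L-1}\mathbf S_j\cdot\mathbf S_{j+1}+\sum_{j=1}^L h_jn_j .
\end{equation}
Here $n_j=S^z_j+\frac12$, $L$ is even, and the $h_j$ are independent and uniform in $[-W,W]$. The initial state is a product state $|\sigma\rangle$ with $\sigma\in\{0,1\}^L$. If $P_n(t)$ is the probability that the particle number $N_A$ of the left half has changed by $n$, the number entropy is $S_N=S[P]=-\sum_nP_n\ln P_n$. We write $\E$ for the disorder average, $\langle\cdot\rangle_T$ for the average over $0\le t\le T$, and $\widetilde S_N=\E\langle S_N\rangle_\infty$ for the saturation value. The central claim of the Comment is that the law $S_N=\mathrm{const}-B/t$ of Ref.~\cite{GZ} is wrong. Its data for $L\le24$ are fitted instead by $S_N\sim W^{-3}\ln\ln t$ and, for the N\'eel state, by $\widetilde S_N\sim\ln L$.

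We first recall what is known and delimit what is proved here. (i) The double logarithm was proposed in Ref.~\cite{KE2020} and has been contested since \cite{LuitzBarLev,Response}. A similar growth appears in simulations of a model that is localized by construction \cite{Chavez}. The most recent study by the proponents maintains the $\ln L$ law, in particular for R\'enyi number entropies of small index \cite{Sharifan}. These conclusions rest on numerical data or effective models. (ii) The physical ingredients of our analysis have been identified before. A two-state resonance at the cut explains the scale $1/W$ \cite{GZ}. Faulend, Buljan and \v{S}trkalj showed in an effective model that beats with a second, distant resonance raise $S_N$ \cite{Beats}. Serbyn, Papi\'c and Abanin related the decay of such oscillations to the second R\'enyi entropy of the diagonal ensemble \cite{Serbyn}. (iii) Resonances have a density of order $1/W$. To sum their effect one must control chains with $L\gg W$ for infinite times, with a failure probability far below $1/W$. (iv) The available theorems on many-body localization (MBL) do not provide this. Imbrie's argument \cite{Imbrie} and its recent completions \cite{Borgnia,LLA} assume limited level attraction, and the XXZ result of Ref.~\cite{Borgnia} also needs random bonds. De Roeck \emph{et al.} \cite{DeRoeck} make no such assumption, but their lower bound on the probability of localization is $\exp(-LW^{-c})$ for some $c>0$. We therefore prove the localization estimate that we need. (v) Our results are asymptotic in $W$. They cover $L\le W^p$ at all times, and arbitrary $L$ for $\ln t\le W^p$. They do not decide whether an MBL phase exists at fixed $W$, and they give no error bounds at the disorder strengths used in simulations.

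In Sec.~\ref{Saturation} we derive the saturation value and show that the $\ln L$ law does not hold in this regime. In Sec.~\ref{Time} we prove the Comment's claim that the $1/t$ law fails, and we bound the exponent that can replace it. Sec.~\ref{States} treats random product states and the domain wall. The two remaining sections supply the spectral input: localization in Sec.~\ref{Resonances} and incommensurability of the frequencies in Sec.~\ref{Frequencies}.

\section{Saturation value and its scaling with length}
\label{Saturation}

The Comment describes the increase of $\widetilde S_N$ with $L$ by a logarithm. At strong disorder we find a bounded crossover instead. Call a bond with $\sigma_j\ne\sigma_{j+1}$ a kink, and let $K$ be the number of kinks. Set $\chi=1$ if the central bond is a kink and $\chi=0$ otherwise. Our main result is that, for every fixed $p$ and $W\to\infty$,
\begin{equation}
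\label{Main}
W\widetilde S_N=\chi\,\Phi(K/W)+o(1),
\end{equation}
uniformly in $L\le W^p$ and in $\sigma$. The N\'eel state has $\chi=1$ and $K=L-1$.

To define $\Phi(x)$, draw detunings $\Delta_i$ from a Poisson process of density $x/2$ on the real line and put
\begin{equation}
\label{Weights}
w_{i,\pm}=\frac12\Big(1\pm\frac{\Delta_i}{\sqrt{1+\Delta_i^2}}\Big),\quad
w(s)=\prod_iw_{i,s_i}.
\end{equation}
Almost surely $\sum_i\min_\pm w_{i,\pm}<\infty$, so countably many sign sequences $s$ carry all the weight. With independent uniform phases $\varphi_s$, let $Z_x=\sum_sw(s)\cos\varphi_s$. Then
\begin{equation}
\label{Phi}
\Phi(x)=\frac12\int_{-\infty}^\infty\! d\Delta\;\E\,\cH\big(a(1-Z_x)\big),
\end{equation}
where $a=1/(2+2\Delta^2)$, $\cH$ is the binary entropy, and the average is over detunings and phases. This function is strictly increasing and satisfies
\begin{gather}
\Phi(0)=\pi+2\mathsf G-3=1.9735\ldots,\label{Phi0}\\
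\Phi(\infty)=\pi\Big[1-\tfrac1{\sqrt2}+\tfrac12\ln(1+\sqrt2)\Big]=2.3046\ldots,\label{PhiInf}\\
\tfrac{\pi}{16}e^{-\pi x/4}\le\Phi(\infty)-\Phi(x)\le\tfrac{\pi}{4}e^{-\pi x/4},\label{Approach}
\end{gather}
with Catalan's constant $\mathsf G$.

Equation~\eqref{Main} still leaves room for a term such as $W^{-3}\ln L$. We exclude this too. For all $p,q$ there are a constant $C$ and a number $S_*(W)$ such that, for the N\'eel state and large $W$,
\begin{equation}
\label{Plateau}
|\widetilde S_N-S_*(W)|\le W^{-q}\quad\text{if}\quad CW\ln W\le L\le W^p .
\end{equation}
The same statement holds for the R\'enyi number entropy of any fixed index $0<\beta<1$.

\subsection{Spectral input}

We use three facts. The first two hold for given $p,q$, large $W$ and $L\le W^p$, outside an event of probability at most $W^{-q}$. Here and below, $C$, $c$, $r_0$ and $r_1$ are positive constants that may depend on $p$ and $q$.

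(A) \emph{Eigenstates.} The spectrum of $H$ is simple, and $H$ is diagonalized by a unitary $U$ with
\begin{equation}
\|U-e^{-G}U_{\rm cl}\|\le W^{-q}.
\end{equation}
The generator $G$ is a sum of off-diagonal, number-conserving terms of range at most $r_0$ and norm $O(W^{-3/4})$. The unitary $U_{\rm cl}=\prod_QU_Q$ diagonalizes a Hamiltonian $H_{\rm cl}=H_{\rm d}+\sum_QH_Q$, whose eigenvalues agree with those of $H$ up to $W^{-q}$. The clusters $Q$ are sets of sites. The term $H_{\rm d}$ is diagonal and acts outside the clusters. The $H_Q$ act on disjoint intervals of at most $r_0$ sites and move particles only within $Q$. Up to $O(W^{-3/4})$, $H_Q$ consists of the field and Ising terms that touch $Q$ and of hopping terms of $H$ within $Q$. The hopping on every bond with $|h_j-h_{j+1}|\le W^{1/2}$ is included. Each of these objects is determined by the part of the chain within a bounded distance of it.

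(B) \emph{Light cone.} For operators $O,O'$ of norm one on single sites or bonds a distance $r$ apart,
\begin{equation}
\label{Cone}
\|[O(t),O']\|\le(1+|t|)\,W^{C-cr}.
\end{equation}

(C) \emph{Incommensurability.} Almost surely, the eigenvalues in a sector of fixed particle number obey no nontrivial relation $\sum_iz_iE_i=0$ with integers $z_i$ of sum zero.

We always take $q\ge p+3$. The exceptional event and the errors in (A) are then negligible at order $1/W$.

\subsection{Reduction to a resonance at the cut}

Suppose that two distributions $P,P'$ have second moments at most $v\le C$. Then $P_n,P'_n\le v/n^2$. Since $u\ln u$ is H\"older continuous with exponent $7/8$, it follows that
\begin{equation}
\label{Continuity}
\begin{gathered}
S[P]\le Cv^{7/8},\\
|S[P]-S[P']|\le C\max_n|P_n-P'_n|^{1/4}.
\end{gathered}
\end{equation}

A \emph{form} near a bond is a sum $\kk\cdot h$, where $\kk\neq0$ has entries $0,\pm1$ and is supported within distance $r_0$ of the bond. We identify $\kk$ with $-\kk$. Two different forms are linearly independent, so
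\begin{equation}
\label{Forms}
\begin{gathered}
\Prob(|\kk\cdot h|\le v)\le Cv/W,\\
\Prob(|\kk\cdot h|\le v,\ |\kk'\cdot h|\le v')\le Cvv'/W^2 .
\end{gathered}
\end{equation}
Let $y$ be the smallest modulus of a form near the cut.

At most one cluster straddles the cut. For fixed occupations outside it, its levels are at least $y-C$ apart. Also $\|[H_Q,N_A]\|\le C$ and $\|[G,N_A]\|\le CW^{-3/4}$. These estimates bound the off-diagonal part of $U^\dagger N_AU$ and give
\begin{equation}
\label{Transfer}
\sup_t\|N_A(t)-N_A\|\le\frac{C}{1+y}+CW^{-3/4}.
\end{equation}
By Eqs.~\eqref{Continuity}--\eqref{Transfer}, realizations with $y>y_0$ contribute at most $Cy_0^{-3/4}+o(1)$ to $W\E\sup_tS_N$. We may thus condition on $y\le y_0$, an event with probability of order $1/W$, and let $y_0\to\infty$ at the end. By passing to subsequences we may also assume that $\chi$ is fixed and $K/W\to x\in[0,\infty]$.

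\subsection{Finitely many resonances}
\label{Finite}

Let $x<\infty$. Fix $y_1>y_0$ and call a kink \emph{mobile} if $|h_j-h_{j+1}|\le y_1$. By Eq.~\eqref{Forms} and the independence of distant fields, the following holds with conditional probability $1-o(1)$. Whenever a form near a kink has modulus at most $y_1$, all other forms near that kink exceed $W^{1/2}$ in modulus. Moreover, the small form stays at distance $W^{-1/4}$ from the multiples of $\frac12$, which are the possible changes of the Ising energy.

If no kink lies between the sites of a cluster $Q$, then $|\sigma\rangle$ is an eigenvector of $H_Q$. Otherwise let $y_Q$ be the smallest modulus of a form supported in $Q$. Perturbation theory for the matrix $H_Q$, whose size is bounded, leaves three cases.

(a) If $y_Q>y_1$, then $|\sigma\rangle$ has weight at least $1-C/y_Q^2$ on one eigenvector. The sum of these losses over all clusters has conditional mean at most $Cx/y_1+o(1)$.

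(b) If $Q$ contains a mobile kink, its two configurations decouple from all others up to $O(W^{-1/2})$. They form a two-level system with hopping $\frac12$ and detuning $\Delta_j=\pm(h_j-h_{j+1})+\mathrm{const}$. The weights of $|\sigma\rangle$ on the two eigenvectors are the $w_\pm$ of Eq.~\eqref{Weights}.

(c) In the remaining case, at most one configuration is nearly degenerate with $\sigma$. The effective matrix element is $O(W^{-1/2})$ and the detuning is at least $\frac12W^{-1/4}$. Hence $|\sigma\rangle$ is an eigenvector up to $o(1)$.

The number of clusters of types (b) and (c) is bounded in probability. Let $\mathcal S$ be the span of the configurations obtained from $\sigma$ by hops across mobile kinks. Each of them has $O(W)$ kinks. A term of $G$ annihilates a configuration unless it covers a kink, and terms with disjoint supports produce orthogonal vectors. Therefore $\|G|\sigma'\rangle\|^2=O(W^{-1/2})$ for these configurations, and $e^{-G}=1+o(1)$ on $\mathcal S$.

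It follows that there is an isometry which maps the products of two-level eigenvectors in $\mathcal S$ to distinct eigenvectors of $H$ and differs from the identity by some $\varepsilon$ in norm. The error from case (a) is a tensor factor common to all of $\mathcal S$. Thus $\varepsilon\to0$ in conditional probability if first $W\to\infty$ and then $y_1\to\infty$. Up to an error $2\varepsilon$ at all times, the state evolves within $\mathcal S$ with the exact eigenvalues of $H$.

If the central bond is not a mobile kink, $N_A$ is constant on $\mathcal S$ and $S_N\to0$. Otherwise let $\Delta$ be its detuning, let $\pm$ label its eigenvectors, and let $s$ label those of the other mobile kinks. The probability that the particle has crossed the cut is $a(1-Z(t))$, where $a=2w_+w_-$ and
\begin{equation}
\label{Z}
Z(t)=\sum_sw(s)\cos\Omega_st,\qquad\Omega_s=E_{+,s}-E_{-,s}.
\end{equation}
All $\Omega_s$ equal $\sqrt{1+\Delta^2}+o(1)$, but by (C) they are rationally independent. By the Kronecker--Weyl theorem, the infinite-time average replaces the $\Omega_st$ by independent uniform phases.

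Each detuning has density $(1+o(1))/2W$ on bounded sets. Bonds without a common site are independent, and adjacent bonds are both mobile with probability $O(W^{-2})$. The detunings of the other mobile kinks therefore converge to the Poisson process of Eq.~\eqref{Weights}, up to the cutoff $y_1$. Restoring the omitted points changes $Z_x$ by at most twice the sum of their smaller weights, which vanishes as $y_1\to\infty$. Integrating over $\Delta$ and using Eq.~\eqref{Continuity} proves Eq.~\eqref{Main} for $x<\infty$.

\subsection{Many resonances}
\label{Many}

We first note that infinite-time averages are local. By (A), the average of $O(t)$ is obtained up to $O(W^{-q})$ by conjugating with $e^{-G}U_{\rm cl}$, taking the diagonal part, and conjugating back. Let $O$ be a local operator, possibly multiplied by $e^{i\theta N_A}$. Each operation preserves this form and enlarges the support of the local factor by a constant. For $e^{\pm G}$ this holds after the commutator series is cut at a fixed order, with error $W^{-q}$. Hence $\overline P_n=\langle P_n\rangle_\infty$ and $\overline n_j=\langle n_j(t)\rangle_\infty$ agree, up to $O(W^{-q})$, with the same quantities in an isolated window of $2r_1$ sites around the cut or around $j$.

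Sec.~\ref{Finite} applies to such a window with $x=0$. Since $Z(t)$ averages to zero, it gives
\begin{equation}
\label{Diagonal}
W\,\E S[\overline P]=\frac{\chi}{2}\int d\Delta\,\cH(a)+o(1)=\chi\Phi(\infty)+o(1).
\end{equation}
Let $v_j$ be the variance, in the state $|\sigma\rangle$, of the window approximation to $\overline n_j$. If $j$ belongs to a kink with detuning $1\le\Delta\le2$, the two-level description gives $v_j\to w_+w_-(w_+-w_-)^2>0$ in probability. Thus $\E v_j\ge c/W$ for every kink.

For large $K$, choose $cK$ kinks whose windows are disjoint and away from the cut. The operators $\overline n_j$ lie between $0$ and $1$ and are diagonal in the eigenbasis. Let $\nu_j$ be their values in an eigenstate $|E\rangle$. Its weight $\mu_E=|\langle E|\sigma\rangle|^2$ then obeys
\begin{equation}
\label{Weight}
\begin{split}
\mu_E&\le\langle\sigma|\prod_j\big[1-(\overline n_j-\nu_j)^2\big]|\sigma\rangle\\
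&\le\prod_j(1-v_j)+O(LW^{-q}).
\end{split}
\end{equation}
The last product is independent of $y$ and has mean at most $e^{-cK/W}$. By (C) the energy gaps are nondegenerate, so the standard equilibration estimate \cite{Reimann,Short} yields
\begin{multline}
\label{Fluct}
\Big\langle\sum_n(P_n-\overline P_n)^2\Big\rangle_\infty\\
=\int_0^{2\pi}\!\frac{d\theta}{2\pi}\sum_{E\ne E'}\mu_E\mu_{E'}|\langle E|e^{i\theta N_A}|E'\rangle|^2
\le\max_E\mu_E .
\end{multline}
Equations~\eqref{Continuity} and \eqref{Diagonal}--\eqref{Fluct} prove Eq.~\eqref{Main} for $x=\infty$.

For Eq.~\eqref{Plateau}, repeat the argument with a larger exponent $q'$. If $K\ge CW\ln W$, the mean of Eq.~\eqref{Fluct} is $O(LW^{-q'})$. The entropies of index $\beta\le1$ of two distributions on $L+1$ points differ by at most $C_\beta L\max_n|P_n-P_n'|^{\beta/2}$. For large $q'$ we obtain Eq.~\eqref{Plateau}, where $S_*$ is the mean entropy of $\overline P$ in the central window. The two N\'eel patterns give the same $S_*$ by reflection symmetry.

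\subsection{The scaling function}

Let $g(u)=\frac12\int d\Delta\,\cH\big(u/(1+\Delta^2)\big)$, so that $\Phi(x)=\E g\big((1-Z_x)/2\big)$. The integral $\int d\Delta\,\ln(\Delta^2+z^2)/(1+\Delta^2)=2\pi\ln(1+z)$ gives $g'(u)=\pi\,\mathrm{artanh}\sqrt{1-u}$. Hence
\begin{equation}
g(u)=\pi\big[u\,\mathrm{artanh}\sqrt{1-u}+1-\sqrt{1-u}\big].
\end{equation}
Equation~\eqref{PhiInf} is $g(\frac12)$. For $x=0$ we have $u=\sin^2\psi$ with uniform $\psi$, and Eq.~\eqref{Phi0} follows from $\int_0^{\pi/2}\sin^2\psi\,\ln\cot(\psi/2)\,d\psi=\mathsf G-\frac12$.

Adding a point to the Poisson process replaces $Z$ by $w_+Z'+w_-Z''$, where $Z'$ and $Z''$ are copies with independent phases. As $g$ is strictly concave, $\Phi$ is strictly increasing. Finally, $w_+^2+w_-^2=1-a$ and $\int a\,d\Delta=\pi/2$ give
\begin{equation}
\label{Purity}
2\,\E Z_x^2=\E\sum_sw(s)^2=e^{-\pi x/4}.
\end{equation}
The Pinsker and $\chi^2$ bounds on the relative entropy read
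\begin{equation}
\label{Pinsker}
2a^2Z^2\le\cH(a)-aZ\cH'(a)-\cH(a-aZ)\le2aZ^2 .
\end{equation}
With $\E Z_x=0$ and $\int a^2d\Delta=\pi/8$, this proves Eq.~\eqref{Approach}.

The saturation value for the N\'eel state thus grows with $L$, as the Comment observed. At strong disorder the total increase is about $17\%$, and it is completed on the scale $L\sim W$.

\section{Time evolution and the power-law exponent}
\label{Time}

Ref.~\cite{GZ} predicts a power law $t^{-\alpha}$ with $\alpha=1$, while the exponents fitted in the Comment decrease with $L$. We show that, uniformly in $\sigma$, in $W\le T\le\exp(W^p)$, and in $L$ \emph{without an upper limit},
\begin{equation}
\label{Slow}
W\,\E\langle S_N\rangle_T\le\chi\Big[\Phi(\infty)-\frac{\pi}{32}T^{-\alpha}\Big]+o(1),
\end{equation}
where $\alpha=C/(W\ln W)$. If $\ln T=o(W\ln W)$, then
\begin{equation}
\label{Early}
W\,\E\langle S_N\rangle_T=\chi\Phi(0)+o(1).
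\end{equation}

We compare the chain with its central piece of length $L'=\min(L,2\lceil C\ln T/\ln W\rceil)$. Since $L'\le W^{p+1}$, facts (A) and (B) apply to this piece. By Duhamel's formula and Eq.~\eqref{Cone}, an operator on the central bond evolves in the same way in both chains, up to an error $T^2W^{C-cL'}$ for $t\le T$. Now $N_A(t)-N_A$ is the time integral of the current on that bond. Likewise $X(t)=e^{i\theta N_A(t)}e^{-i\theta N_A}$ solves $\dot X=iO_\theta(t)X$, where $O_\theta=H-e^{i\theta N_A}He^{-i\theta N_A}$ acts on that bond. The expectation $\langle\sigma|X(t)|\sigma\rangle$ is the characteristic function of $P_n(t)$.

With a large constant in $L'$, the distributions and their second moments therefore agree up to $O(W^{-q})$. The entropies are then close by Eq.~\eqref{Continuity}. On the exceptional event we use $\|N_A(t)-N_A\|\le t$, which gives $S_N\le CW^p$. For large $q$ it thus suffices to treat the central piece. Let it have $K'\le L'$ kinks, with $K'/W\to x$, and choose $\alpha$ such that $T^{-\alpha}\le e^{-\pi L'/4W}$.

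For $x=0$, Eq.~\eqref{Z} contains a single cosine, and Eq.~\eqref{Early} follows. For any finite $x$ we have $\langle Z\rangle_T=O(1/T)$. Since $Z$ is even with positive Fourier coefficients, and the Fej\'er kernel is nonnegative,
\begin{equation}
\langle Z^2\rangle_T\ge\int_{-T}^T\frac{dt}{2T}\Big(1-\frac{|t|}T\Big)Z(t)^2\ge\frac14\sum_sw(s)^2 .
\end{equation}
Equations~\eqref{Purity} and \eqref{Pinsker} then give Eq.~\eqref{Slow}.

For $x=\infty$ we have $T^{-\alpha}\to0$, and we use $\langle S_N\rangle_T\le S[\langle P\rangle_T]$. Up to $O(W^{-3/4})$, the operator $U^\dagger e^{i\theta N_A}U$ changes only the level of the central cluster. The level spacings of this cluster exceed $W^{-1/2}$ with probability $1-o(1)$. This is Eq.~\eqref{Wegner} below, which holds with the fields fixed to within $O(1)$ and hence also under the condition $y\le y_0$. As $T\ge W$, we get $\langle P\rangle_T=\overline P+o(1)$, and Eq.~\eqref{Diagonal} completes the proof.

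For the N\'eel state and $W\le L\le W^p$, a finite fraction of the saturation value is therefore still missing at $T=e^{2W}$. A law $\widetilde S_N-B/t$ for $t\ge t_0$ would require $B$ or $t_0$ to exceed $e^W$. This confirms the objection raised in the Comment. On the other hand, the averaged number entropy of the infinite chain stays below $2.31/W$ up to $T=\exp(W^p)$. We have not proved a lower bound matching Eq.~\eqref{Slow}. It would require a quantitative form of (C).

\section{Dependence on the initial state}
\label{States}

The Comment uses the number of kinks to distinguish typical from atypical initial states. Equation~\eqref{Main} shows that $K/W$ is in fact the scaling variable.

For a random half-filled product state, $\chi=1$ has probability $L/(2L-2)$, and $K/L\to\frac12$ in probability as $L\to\infty$. The average over these states is therefore
\begin{equation}
W\widetilde S_N=\frac{L}{2(L-1)}\,\Phi\Big(\frac L{2W}\Big)+o(1).
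\end{equation}
The prefactor is the known $1/L$ correction \cite{KE2022,Beats}. The saturation value first decreases with $L$ towards $0.99/W$ and then increases to $1.15/W$. This proves the non-monotonic behavior which the Comment points out as a possibility.

The domain wall has $K=\chi=1$, so $W\widetilde S_N\to\Phi(0)$ for all $L\le W^p$. Its von Neumann entropy $S$ satisfies
\begin{equation}
\label{Wall}
\E\sup_t\,(S-S_N)=o(1/W).
\end{equation}
To see this, consider the configurations that agree with the domain wall beyond a fixed distance from the cut. Both $G$ and the cluster evolution increase this distance by at most a constant, and $G$ has norm $O(W^{-3/4})$ on their span. Cutting the series for $e^{\pm G}$ shows that the state stays within $O(W^{-q})$ of such a span, whose dimension is bounded. By Fannes' inequality the remainder is negligible for large $q$.

For $y>y_0$ the initial state is within $C/y+CW^{-3/4}$ of an eigenvector. These realizations thus contribute at most $Cy_0^{-3/4}+o(1)$ to $W\E\sup_tS$. For $y\le y_0$, Sec.~\ref{Finite} shows that, with conditional probability $1-o(1)$, the state stays within $o(1)$ of a superposition of two configurations with different $N_A$. Such a state has $S=S_N$, which proves Eq.~\eqref{Wall}. The domain wall dynamics is thus of single-particle type at leading order, as the Comment argued.

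\section{Resonances and localization up to polynomial lengths}
\label{Resonances}

We now prove (A) and (B). The iterated rotations, and the idea of estimating products of small denominators by probability, go back to Refs.~\cite{Imbrie,DeRoeck}. We need no assumption on level statistics because resonant clusters have bounded size in a chain of polynomial length. Take $p,q$ to be positive integers and set
\begin{equation}
b=4(p+q+1),\quad d=4^b,\quad\delta=W^{-d(p+q+1)}.
\end{equation}
Fix an integer $n_0$ with $W^{p+1-n_0/4}\le\delta^{20}$, and let
\begin{equation}
r_0=13bn_0,\quad m=\frac{\ln W}{20r_0},\quad R=\lfloor m^{1/3}\rfloor .
\end{equation}
Only $\delta$, $m$ and $R$ depend on $W$. It is essential that $d$ does not depend on $n_0$.

\subsection{Resonant clusters}

Divide $[-W,W]$ into equal cells of length between $1$ and $2$, and let $\bar h_j$ be the center of the cell containing $h_j$. Write $H=H_0+Y$ with $H_0=\sum_j\bar h_jn_j$. A \emph{move} is a vector $\kk\ne0$ with entries $0,\pm1$ and sum zero, supported within $n_0+1$ consecutive sites. It is \emph{resonant} if $|\kk\cdot\bar h|<W^{3/4}$.

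We construct $G=\sum_{n\le n_0}G^{[n]}$ order by order in $Y$. The $n$th order of $e^GHe^{-G}$ is $[G^{[n]},H_0]+Y^{[n]}$, with $Y^{[n]}$ fixed by the lower orders. We set
\begin{equation}
\langle\sigma'|G^{[n]}|\sigma\rangle=\frac{\langle\sigma'|Y^{[n]}|\sigma\rangle}{\bar h\cdot(\sigma'-\sigma)}
\end{equation}
if $\sigma'-\sigma$ is a nonresonant move, and zero otherwise. By induction, terms of order $n$ act on at most $n+1$ sites and have norm $O(W^{-3(n-1)/4})$, with one more factor $W^{-3/4}$ in $G^{[n]}$. Beyond order $n_0$, there are at most $C^ll!$ nested commutators of depth $l$ per site, each with a factor $1/l!$. Hence
\begin{equation}
\label{Normal}
e^GHe^{-G}=H_{\rm cl}+\sum_IV_I,\quad\|V_I\|\le W^{-(n_0+|I|)/4},
\end{equation}
where $I$ runs over intervals and $H_{\rm cl}$ contains only diagonal terms and resonant moves. Each term depends only on the fields in its interval. For fixed cells, the terms of $H_{\rm cl}$ are polynomials of degree at most $n_0$ in $h$. The bounds persist for complex fields at any fixed distance from $\bar h$.

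Call a site \emph{active} if it is in the support of a resonant move. Link active sites at distance at most $3n_0$, and let the clusters $Q$ be the connected components. A given set of $b$ linearly independent moves is resonant with probability $O(W^{-b/4})$. With probability $1-O(W^{-q-1})$, no interval of $10bn_0$ sites therefore contains $b$ independent resonant moves. Every cluster then fits into $10bn_0$ sites, since a longer one would supply $b$ moves with disjoint supports. Its resonant moves span a space of dimension less than $b$.

Let $H_Q$ be the sum of the terms of $H_{\rm cl}$ whose interval meets $Q$, and let $H_{\rm d}$ be the rest. This gives the structure stated in (A). For fixed inactive occupations, $H_Q$ splits into blocks labeled by the cosets of the span of its moves. Each block has dimension at most $2^b$, because an affine space of dimension $b$ contains at most $2^b$ vertices of a cube.

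\subsection{Dependence of cluster levels on the fields}

Fix the cells, a cluster $Q$ and the inactive occupations. Let $\omega$ be the difference of two eigenvalues of $H_Q$, each labeled by its block and its rank in that block. Let $u_j=2^{j-\min Q}$ on $Q$ and $u_j=0$ elsewhere. We claim that for $0<\eta\le1$
\begin{equation}
\label{Wegner}
\Prob\big(|\omega|\le\eta\ \text{ or }\ |u\cdot\nabla\omega|\le\eta\big)\le C\eta^{1/d}.
\end{equation}

Consider a line $h+\lambda u$ and a real number $\nu$. Let $F(\lambda)=\prod(e-e'-\nu)$, where $e$ and $e'$ run over the eigenvalues of the two blocks. If the blocks coincide, we omit the pairing of an eigenvalue with itself. Then $F$ is a polynomial in $\lambda$. Since $H_Q-\sum_{j\in Q}h_jn_j$ is bounded, its at most $d$ factors have the form $\alpha_i\lambda+\beta_i+O(1)$. Here the $\alpha_i$ are nonzero integers of bounded size. For large $W$, the error has a bound $C_1$ that does not depend on the fixed complex disc in which $\lambda$ varies.

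Choose a circle $|\lambda|=\varrho$, with $3\le\varrho\le C$, on which all $|\alpha_i\lambda+\beta_i|\ge10dC_1$. This is possible because the excluded radii have bounded total length. On the circle $|F|\ge c\prod_i(1+|\beta_i|)$. By Rouch\'e's theorem, $F$ has at most $d$ zeros $z_l$ inside. The minimum modulus principle for $F/\prod_l(\lambda-z_l)$ gives
\begin{equation}
|F(\lambda)|\ge c\prod_i(1+|\beta_i|)\prod_l|\lambda-z_l|
\end{equation}
in the disc. Within the cells we have $|\lambda|\le2$ and $|F|\le C|\omega-\nu|\prod_i(1+|\beta_i|)$. The set where $|\omega-\nu|\le\eta$ thus has length $O(\eta^{1/d})$, uniformly in $\nu$.

The set where $|d\omega/d\lambda|\le\eta$ is semialgebraic of bounded complexity, so it consists of boundedly many intervals \cite{BCR}. On each of them $\omega$ varies by at most $2\eta$. Each therefore has length $O(\eta^{1/d})$. Integration over the lines proves Eq.~\eqref{Wegner}.

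Now subdivide the cells into equal intervals of length between $\delta^3$ and $2\delta^3$, and call a product of such intervals a box. We use Eq.~\eqref{Wegner} with $\eta=\delta$. With probability $1-O(W^{-q-1})$, the box of $h$ contains a point at which $|\omega|>\delta$ and $|u\cdot\nabla\omega|>\delta$ for all clusters and level pairs. We condition on such a box, in which the fields are again independent and uniform. Within a complex distance $c\delta$ of that point, the cluster eigenvalues are analytic with first derivatives $O(1)$ and second derivatives $O(1/\delta)$. The diagonalizing matrices $U_Q$ can be chosen analytic and bounded, together with their inverses, and unitary for real fields \cite{Kato}.

Let $E^0=U_{\rm cl}^{-1}H_{\rm cl}U_{\rm cl}$. It is diagonal and has range at most $r_0$. For $\sigma\ne\sigma'$ there is a site $j$, the \emph{pivot}, within distance $r_0$ of a site where they differ, such that
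\begin{equation}
\label{Pivot}
\big|\partial_{h_j}[E^0(\sigma')-E^0(\sigma)]\big|\ge\delta^2
\end{equation}
throughout the box. Indeed, if they differ at an inactive site $j$, this derivative is $\pm1+O(W^{-3/4})$ by the Hellmann--Feynman theorem. Otherwise they differ in some cluster, and we take the site of that cluster with the largest derivative at the chosen point.

\subsection{Iterated rotations}

A \emph{word} $\tau$ is an operator $|\sigma'\rangle\langle\sigma|$ on an interval $I_\tau$ of $|\tau|$ sites. Its letter at site $j$ is $(\sigma_j',\sigma_j)$. It is \emph{admissible} if $I_\tau$ contains every site of the chain within distance $r_0$ of a site with $\sigma'_j\ne\sigma_j$. We keep operators as formal sums $\sum_\tau X(\tau)\tau$ and drop disjoint pairs from commutators. The product of two overlapping words is zero or a word on the union, with unchanged letters outside the overlap. It is admissible if both factors are.

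Conjugate each $V_I$ with $U_{\rm cl}$ and expand it in words on $I$ enlarged by $2r_0$ on both sides. This gives a sum $V_0$ of admissible words with
\begin{equation}
\sum_\tau|V_0(\tau)|e^{m|\tau|}\le W^{p+1-n_0/4}\le\delta^{20}.
\end{equation}
Let $\ell_0=2$ and $\ell_{k+1}=\lfloor3\ell_k/2\rfloor$. We perform step $k$ as long as $\ell_{k+1}\le L$, so there are at most $4p\ln W$ steps. Before step $k$ the Hamiltonian is $E^0+D_k+V_k$. Here $D_k$ consists of diagonal words shorter than $\ell_k$, with $D_0=0$, and $V_k$ consists of admissible words of length at least $\ell_k$. The coefficient of a word will always depend only on the fields in its interval.

For an admissible off-diagonal word $f$, let $\omega_k(f)$ be the energy difference of its two configurations, computed from the terms of $E^0+D_k$ inside $I_f$. Put $M_k(f)=\max\{0,\ln(\delta^6/|\omega_k(f)|)\}$. Our first nonresonance condition is
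\begin{equation}
\label{N1}
M_k(f)\le2|f|\quad\text{for all }f.
\end{equation}
Used alone, it would lower the decay rate $m$ by a constant in every step, which is too much. We therefore record which denominators a given word can have met.

Let $\mathcal F$ be a list, possibly empty, of admissible off-diagonal words with lengths in $[\ell_k,4\ell_k]$. Its \emph{mismatch} $\kappa(\mathcal F,\tau)\ge0$ is $\sum_{f\in\mathcal F}|f|$ minus the number of sites of $I_\tau$ at which some $f\in\mathcal F$ has the same letter as $\tau$. Define
\begin{equation}
\phi_k(\tau)=\max_{\mathcal F}\Big[3\sum_{f\in\mathcal F}M_k(f)-R\,\kappa(\mathcal F,\tau)\Big].
\end{equation}
This function does not decrease when $\tau$ is extended. It is at least $3M_k(f)$ for every subword $f$ allowed in a list. If $\tau$ and $\tau'$ overlap on $o$ sites, joining their optimal lists gives
\begin{equation}
\label{Super}
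\phi_k(\tau\tau')\ge\phi_k(\tau)+\phi_k(\tau')-2Ro .
\end{equation}
Since $\sum_f|f|\le|\tau|+\kappa$, Eq.~\eqref{N1} implies
\begin{equation}
\label{Apriori}
0\le\phi_k(\tau)\le6|\tau|,\qquad\kappa\le12|\tau|/R
\end{equation}
for an optimal list. We group the steps into rounds of $R$. Our second condition is that, for every completed round and every $\tau$,
\begin{equation}
\label{N2}
\sum_{k\in\text{round}}\phi_k(\tau)\le R^{3/4}|\tau| .
\end{equation}

Let $m_k=m-R^{3/4}\lfloor k/R\rfloor$ and
\begin{equation}
\|X\|_k=\sum_\tau|X(\tau)|\exp\Big(m_k|\tau|-\sum_i\phi_i(\tau)\Big),
\end{equation}
where $i$ runs over $R\lfloor k/R\rfloor\le i<k$. Define $\|X\|_k'$ by including $i=k$. Equation~\eqref{N2} ensures $\|X\|_{k+1}\le\|X\|'_k\le\|X\|_k$. The number of steps is $O(m)$, so $m_k=m(1-O(R^{-1/4}))$. By Eq.~\eqref{Apriori}, all weights are then at least $e^{m|\tau|/2}$. By Eq.~\eqref{Super}, the weight of a product is at most the product of the weights times $e^{-(m_k-2R^2)o}$.

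Assuming Eqs.~\eqref{N1} and \eqref{N2}, we show inductively that
\begin{equation}
\label{Induction}
\|D_k\|_k+\|V_k\|_k\le2\delta^{20}.
\end{equation}
Among the words of $V_k$ shorter than $\ell_{k+1}$, the diagonal ones are added to $D_k$ to form $D_{k+1}$. Let $V^{\rm o}$ be the sum of the off-diagonal ones. We solve $[G_k,E^0+D_k]=-V^{\rm o}$ by dividing each word $\tau$ of $V^{\rm o}$ by its energy difference. This difference also depends on the occupations within distance $\ell_k$ of $I_\tau$.

Let $\omega_{ij}$ be the value of $\omega_k$ for $\tau$ extended diagonally by $i$ sites to the left and $j$ sites to the right. We expand the full inverse denominator as a double telescoping sum in $i$ and $j$. For $i,j\ge1$, write the four frequencies in its $(i,j)$ term as $\omega$, $\omega+\alpha$, $\omega+\beta$ and $\omega+\alpha+\beta+\gamma$. Here $\alpha$, $\beta$ and $\gamma$ come from the words of $D_k$ that meet $I_\tau$ and reach the left end only, the right end only, or both ends. With $\omega_{00},\omega_{10},\omega_{01},\omega_{11}$ denoting these four frequencies, the term equals
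\begin{equation}
-\frac{\gamma}{\omega_{10}\omega_{11}}
+\frac{\beta(\alpha+\gamma)}{\omega_{00}\omega_{01}\omega_{11}}
+\frac{\alpha\beta}{\omega_{00}\omega_{10}\omega_{11}} .
\end{equation}
The terms with $i=0$ or $j=0$ involve at most a first difference. Hence $G_k$ is a sum of products $\tau'$ of $\tau$ with at most two overlapping words of $D_k$, and each product occurs a bounded number of times. It carries at most three denominators. These belong to subwords of $\tau'$ with lengths in $[\ell_k,4\ell_k]$, so they cost at most $\delta^{-18}e^{\phi_k(\tau')}$. Therefore
\begin{equation}
\|G_k\|_k'\le C\delta^{-18}\|V_k\|_k(1+\|D_k\|_k)^2\le C\delta^2 .
\end{equation}

After the rotation by $e^{G_k}$, the operator $V_{k+1}$ consists of the remaining long words of $V_k$ and of
\begin{equation}
\sum_{n\ge1}\frac{1}{n!}\,\mathrm{ad}_{G_k}^n\Big(V_k-\frac{V^{\rm o}}{n+1}\Big).
\end{equation}
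If a product in these commutators is shorter than $\ell_{k+1}$ by $r$ sites, we extend it by inserting the identity on $r$ adjacent sites. This multiplies its norm by at most $(2e^{m_k})^r$. Both factors have length at least $\ell_k$, so their overlap is $o\ge2r$, and the gain $e^{-(m_k-2R^2)o}$ pays for the extension. Thus $\|[G_k,X]\|_k'\le2\|G_k\|_k'\|X\|_k'$ for these commutators. The left side of Eq.~\eqref{Induction} grows by at most a factor $1+C\delta^2$ per step, which closes the induction.

We also need the dependence on the fields. The same bounds hold through step $k$, with the weights kept fixed, when one field varies in a complex disc of radius $\rho_k=\delta^7e^{-8\ell_k}$. Indeed, by induction the words added to $D$ in a step $i<k$ are analytic in the disc of radius $\rho_i$, with total coefficient at most $2\delta^{20}e^{-m\ell_i/2}$. By the Schwarz lemma, the difference quotients at the center add up to at most
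\begin{equation}
\label{Lipschitz}
\sum_i4\delta^{20}e^{-m\ell_i/2}/\rho_i\le\delta^{13}.
\end{equation}
The denominators of step $k$ therefore move by $O(\rho_k)$. This is less than half their lower bound $\delta^6e^{-8\ell_k}$.

\subsection{Probability of small denominators}

Consider two points of the box that satisfy all conditions before step $k$ and agree on $I_f$ except at the pivot $j$ of $f$. The bound \eqref{Lipschitz} applies between these points. For the steps with $\rho_i\le|h_j-h'_j|$ it follows from the size of the coefficients alone. With Eq.~\eqref{Pivot}, the two values of $\omega_k(f)$ differ by at least $\frac12\delta^2|h_j-h_j'|$.

Now take the event that step $k$ is reached and $|\omega_k(f)|\le\delta^6e^{-M}$, and project it onto the fields in $I_f$. We obtain a larger event $\mathcal A$ that depends on these fields only and satisfies
\begin{equation}
\label{One}
\Prob(\mathcal A\mid\text{all fields except the pivot})\le4\delta e^{-M}.
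\end{equation}
There are at most $4^nL$ words of length $n$. Equation~\eqref{N1} therefore fails first at a given step with probability $O(L\delta)$.

Suppose next that the first failure is that of Eq.~\eqref{N2}, for a word $\tau$ of length $n$. Take an optimal list for each step of the round. By Eq.~\eqref{Apriori}, each list has total length at most $2n$, and the mismatches add up to at most $12n$. The values $M$ of all their words add up to more than $R^{3/4}n/3$.

We thin the lists in two stages. First discard the words of step $k$ with $M<R^{-1/3}\ell_k$, which loses at most $2R^{2/3}n$. Then go through the rest in order of decreasing $k$, and keep a word unless it contains the pivot of a word already kept. The words of step $i$ that contain a given pivot lie within $8\ell_i$ sites, and overlaps within a list count towards its mismatch. Since $\sum_{i\le k}\ell_i\le4\ell_k$, the words discarded in the second stage have total length at most $32\sum_{\rm kept}\ell_k+12n$. By Eq.~\eqref{N1},
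\begin{equation}
\tfrac13R^{3/4}n\le2R^{2/3}n+24n+(1+64R^{1/3})\sum_{\rm kept}M .
\end{equation}
For large $R$ this forces $\sum_{\rm kept}M\ge R^{1/3}n$.

No kept word contains the pivot of an earlier one. We can thus integrate over the pivots in the order of selection, and the bounds \eqref{One} multiply. It remains to count the possibilities. For each kept word there are at most $3RL^3$ choices of its step, its interval and the integer part of $M$. The kept words have at most $2Rn$ letters, and all but at most $12n$ of these are copied from $\tau$. This leaves at most $(2R)^{12n}$ choices of letters. The failure probability in one round is therefore at most
\begin{equation}
L\sum_{n\ge1}4^n(2R)^{12n}e^{-R^{1/3}n}\sum_{l\ge1}(12eRL^3\delta)^l ,
\end{equation}
which is $O(RL^4\delta)$. For large $W$, all exceptional events of this section together have probability less than $W^{-q}$.

\subsection{Eigenstates and light cone}

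When the iteration stops we have $\ell_k>2L/3$, so $V_k$ has operator norm at most $2\delta^{20}e^{-mL/3}$. We impose Eq.~\eqref{N1} once more. For words covering the whole chain, it says that the levels of $E^0+D_k$ are at least $\delta^6e^{-2L}$ apart. The spectrum of $H$ is thus simple, and a last unitary within $\delta e^{-mL/4}$ of the identity completes the diagonalization. Since $\sum_k\|G_k\|_k'\le\delta$, this proves (A).

For (B), use the norm with weight $e^{m|\tau|/2}$. If $O$ acts on a site or a bond, then $U_{\rm cl}^\dagger e^GOe^{-G}U_{\rm cl}$ has norm at most $W$. The rotations $e^{G_k}$ increase it by at most a factor $e^{2\delta}$, and every word produced contains the support of $O$. Hence $U^\dagger OU$ is within $CWe^{-mr/4}$ of an operator supported within distance $r$ of $O$. By Eq.~\eqref{Induction}, $U^\dagger HU$ is within $e^{-mr/4}$ of a diagonal operator of range $r$, for $r_0\le r\le L$. Evolution with the latter enlarges supports by at most $r$. Operators more than $3r$ apart therefore obey $\|[O(t),O']\|\le C(W+|t|)e^{-mr/4}$, which gives Eq.~\eqref{Cone}.

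\section{Incommensurability of the frequencies}
\label{Frequencies}

It remains to prove (C). This is where the Ising interaction is needed, since for free fermions all $\Omega_s$ in Eq.~\eqref{Z} would coincide.

Let $X$ be the set of configurations with $n$ particles, $0<n<L$, and allow complex fields. In the region where all $|h\cdot(\sigma-\sigma')|$ with $\sigma\neq\sigma'$ are large, the eigenvalues are simple and labeled by $X$. This region is connected, because any path avoiding the hyperplanes $h\cdot(\sigma-\sigma')=0$ can be scaled up. Continue the eigenvalues along paths that start and end there and avoid degeneracies. This generates a group $\mathcal M$ of permutations of $X$. We claim that $\mathcal M$ acts irreducibly and nontrivially on the space $\cV$ of functions on $X$ with sum zero.

The claim implies (C). A relation that holds on a set of positive measure holds identically on an open set, by analyticity. Analytic continuation shows that all its images under $\mathcal M$ are relations too. They span $\cV$, so all eigenvalues would coincide, which is false. There are only countably many integer relations to exclude.

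We prove the claim by induction on $L$. For $L=2$ the two levels differ by $\sqrt{1+(h_1-h_2)^2}$ and are exchanged around a branch point. For $L\ge3$ and $h_L\to\infty$, the Hamiltonian splits into two blocks $X_0$ and $X_1$ according to $\sigma_L$. Each is a sector of the chain of length $L-1$ with a shifted boundary field. Paths at large fixed $h_L$ give a subgroup $\mathcal M'$ that preserves both blocks. It induces the full group of the shorter chain on each, because a path for one block can be perturbed to avoid the degeneracies of the other. Thus
\begin{equation}
\label{Split}
\cV=\cV_0\oplus\cV_1\oplus\mathbb Ce_L,\qquad e_L(\sigma)=\sigma_L-n/L,
\end{equation}
where $\cV_i$ consists of the functions on $X_i$ with sum zero. By induction, each $\cV_i$ is zero or a nontrivial irreducible representation of $\mathcal M'$.

If both are nonzero, then $2\le n\le L-2$, and we show that they are inequivalent. Keep $\lambda=h_{L-2}-h_{L-1}$ bounded and separate all other fields widely. The Hamiltonian reduces to single levels and to pairs with splitting
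\begin{equation}
\sqrt{1+(\lambda+\sigma_{L-3}-\sigma_L)^2}.
\end{equation}
A loop around $\lambda=-1+i$ alone exchanges exactly the pairs with $\sigma_{L-3}=1$ and $\sigma_L=0$. It acts nontrivially on $\cV_0$ and trivially on $\cV_1$.

Now let $\cV=\mathcal Y\oplus\mathcal Y^\perp$ be a decomposition invariant under $\mathcal M$. The summands in Eq.~\eqref{Split} are pairwise inequivalent, so each lies in $\mathcal Y$ or in $\mathcal Y^\perp$. The same holds for the decomposition $\cV_0'\oplus\cV_1'\oplus\mathbb Ce_1$ obtained from the left end of the chain. Say $e_L\in\mathcal Y$. This vector is not orthogonal to $e_1$, since $\sigma_1$ and $\sigma_L$ are negatively correlated on $X$. Nor is it orthogonal to a nonzero $\cV_i'$, since $\sigma_L$ is not constant on $\{\sigma_1=i\}$ when that set has more than one element. Hence $\mathcal Y=\cV$. The action is nontrivial because $\dim\cV\ge2$, and the claim follows.

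\end{document}
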